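\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\LL}{\mathcal{L}}

\title{Two-Dimensional Spectral Stability of Hydraulic Shocks of Arbitrary Amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For one-dimensional perturbations, the stability of a hydraulic shock is governed by a Hamiltonian pencil, and oscillation theory applies. For two-dimensional perturbations, vorticity destroys this structure, and stability has rested on numerical computation. We prove that for Froude numbers $1/7\le F\le 7/5$, every noncharacteristic hydraulic shock, smooth or discontinuous and of any amplitude, is spectrally stable in two dimensions. For every $F<2$, we prove the same for all shocks containing a jump of depth ratio at least $4$. The argument is analytic throughout, and is based on Hermitian forms that are monotone along solutions of the adjoint system.
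\end{abstract}

\section{Introduction}

In many applications, eigenvalues are counted in order to show that a wave is stable. One of the examples motivating the oscillation theory of Howard and Sukhtayev \cite{HS} is of this kind. It concerns fronts, known as hydraulic shocks, for the Saint-Venant equations of flow down an incline,
\begin{equation}\label{sv}
\begin{aligned}
h_t+\operatorname{div}(h\mathbf u)&=0,\\
(h\mathbf u)_t+\operatorname{div}(h\mathbf u\otimes\mathbf u)+\nabla\frac{h^2}{2F^2}&=h\mathbf e_1-|\mathbf u|\mathbf u .
\end{aligned}
\end{equation}
Here $h$ is the depth, $\mathbf u\in\mathbb R^2$ is the velocity, and $F$ is the Froude number. Uniform flow is stable for $F<2$, and in this range the fronts are stable to perturbations that do not vary across the slope \cite{SYZ,YZ1}. The spectral part of this result comes from a quadratic Sturm--Liouville pencil, which is revisited in \cite{HS} with the Maslov index.

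A front in a channel is also subject to transverse perturbations. For these, the eigenvalue problem has order three and is not Hamiltonian. Vorticity is created at the front, is carried away from it, and generates waves that travel back. In other shallow-water flows this cycle causes instability \cite{Fog}. Yang and Zumbrun \cite{YZ2} analyzed the low- and high-frequency limits, and found by numerical Evans function computations that all hydraulic shocks with $F<2$ are stable in two dimensions. We know of no proof of this for a shock of large amplitude.

Our goals are the following:

\medskip\noindent
1. Find monotone quantities that can take the place of the Hamiltonian structure;

\medskip\noindent
2. Use them to control the vorticity, both along the profile and at its discontinuity;

\medskip\noindent
3. Show that there are no unstable eigenvalues, with no restriction on the amplitude.

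\medskip
We reach the third goal on a large explicit set of parameters, though not for every $F<2$. Remark \ref{left-out} describes what remains open.

Our approach has several antecedents. The use of Hermitian forms for boundary problems goes back to Kreiss \cite{Kr}, and for shocks to Majda \cite{Ma} and Blokhin (see \cite{BT}). Weights built from the profile appear in \cite{Go,MN}. The one-dimensional part of our first form, and the positivity of the coefficient $\gamma$ below, correspond to the transformation and the sign condition of \cite{SYZ}. For viscous shocks in several dimensions, spectral stability is proved at small amplitude in \cite{FS} and studied numerically at large amplitude in \cite{HLZ}. The main new ingredient here is a modified vorticity, defined through an averaged friction coefficient. It makes one estimate valid for all sizes of the frequency at once, and reduces the problem to elementary inequalities.

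{\it Plan of the paper}. The results are stated in Section \ref{statements}. In Section \ref{profile} we estimate the profile, and in Section \ref{evans} we introduce the adjoint system and the Evans function. The monotone forms are constructed in Section \ref{monotonicity}, and the theorems are proved in Section \ref{proofs}. The appendix treats the jump conditions and large frequencies.

{\it Notational conventions}. A prime denotes $d/dx$. For $f_1,f_2\in\mathbb C$ we write $\ip{f_1}{f_2}=\re(\bar f_1f_2)$.

\section{Statements of the Main Results}\label{statements}

Given depths $H_L>H_R>0$, we set $\nu=\sqrt{H_L/H_R}$ and
\[
s=\frac{H_L^{3/2}-H_R^{3/2}}{H_L-H_R},\qquad q=\frac{\nu^2H_R^{3/2}}{\nu+1},\qquad M_R=\frac{F\nu^2}{\nu+1}.
\]
Our standing assumption excludes only the degenerate (characteristic) profiles.

\medskip
{\bf (A)} We have $0<F<2$ and $M_R\ne1$.
\medskip

By Proposition 1.1 of \cite{YZ1}, there is a planar wave $h=H(x)$, $\mathbf u=(U(x),0)$, $x=x_1-st$, joining $(H_L,\sqrt{H_L})$ to $(H_R,\sqrt{H_R})$. If $M_R<1$, then $H$ is smooth and strictly decreasing on $I=\mathbb R$, and we set $r=1$. If $M_R>1$, then $H$ decreases smoothly on $I=(-\infty,0]$ from $H_L$ to $rH_R$, where
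\[
r(r+1)=2M_R^2,
\]
and $H=H_R$ for $x>0$. In both cases a subscript $*$ denotes the value at the right end of $I$, so that $H_*=rH_R$. We write
\begin{gather*}
g=F^{-2},\quad W=s-U,\quad k=U/H,\quad a^2=gH,\\
c^2=a^2-W^2,\quad M=W/a,\quad S=U^2-H .
\end{gather*}
On $I$, the profile equations are
\begin{equation}\label{ode}
HW=q,\qquad c^2H'=-S ,
\end{equation}
and we have $S>0$, $W'>0$ and $M\le M_*<1$. The profile approaches its endstates exponentially. The function $\beta=S'/S=(1-2kW)/c^2$ has a positive limit at $-\infty$ and, in the smooth case, a negative limit at $+\infty$.

We consider perturbations $e^{\lambda t+i\eta x_2}(h,u,v)(x)$, $\eta\in\mathbb R$, of the depth and velocity. With $m=Hu-Wh$ and $V=i\eta v$ (or $V=v$ if $\eta=0$, in which case $V$ is dropped from the first equation), they satisfy
\begin{equation}\label{evp}
\begin{aligned}
\lambda h+m'+HV&=0,\\
(\lambda+2k)u+(gh-Wu)'&=k^2h,\\
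(\lambda+k)V-WV'&=\eta^2gh .
\end{aligned}
\end{equation}
Ahead of a discontinuity, bounded perturbations with $\re\lambda\ge0$ and $(\lambda,\eta)\ne(0,0)$ vanish (Lemma \ref{ends}). If $\Xi$ is the displacement of the discontinuity and $[H]=H_*-H_R$, then the jump conditions at $x=0$ are
\begin{equation}\label{rh}
m=\lambda[H]\,\Xi,\qquad c^2h=(2\lambda W[H]+S)\,\Xi,\qquad V=\eta^2\frac{W[H]}{H_R}\,\Xi .
\end{equation}

\begin{definition}
A pair $(\lambda,\eta)$ is a \emph{mode} if \eqref{evp} has a nonzero bounded solution on $I$, satisfying \eqref{rh} for some $\Xi$ in the discontinuous case. The shock is \emph{spectrally stable} if it has no mode with $\re\lambda\ge0$ other than the translational mode $(0,0)$.
\end{definition}

We work under either of two further assumptions, the first for smooth profiles and weak jumps, and the second for strong jumps.

\medskip
{\bf (W)} We have $F\le7/5$ and $r\le2$, and either $U_*\ge W_*/7$ or $M_*^2\le1/2$.

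\medskip
{\bf (S)} Either $r\ge2$ and $F\le9/5$, or $r\ge4$.

\begin{theorem}\label{main}
Let {\bf (A)} hold, along with {\bf (W)} or {\bf (S)}. Then the hydraulic shock is spectrally stable in two dimensions.
\end{theorem}

In terms of the physical parameters, this gives the following.

\begin{theorem}\label{explicit}
Under {\bf (A)}, the hydraulic shock is spectrally stable in each of these cases:

(i) $1/7\le F\le7/5$, with $H_L/H_R$ arbitrary;

(ii) $F\le7/5$ and $H_L\le60H_R$;

(iii) $F\ge1/7$ and $H_L\ge7H_R$;

(iv) $M_R\ge\sqrt{10}$, which for each $F<2$ holds once $H_L/H_R$ is large enough.
\end{theorem}

Part of the analysis needs only {\bf (A)}. Let $\varphi_0>0$ be the bounded solution on $I$ of
\begin{equation}\label{phi0}
W\varphi_0'=1-k\varphi_0 .
\end{equation}

\begin{theorem}\label{real}
Under {\bf (A)}, there is no mode other than $(0,0)$ with $\lambda$ real and $\lambda\ge0$. Near the origin, the zeros of the Evans function (Section \ref{evans}) form a single curve $\lambda=-d_\perp\eta^2+O(\eta^4)$, where
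\[
(H_L-H_R)\,d_\perp=\int_Ia^2\varphi_0|H'|\,dx+r[H]\,W_*^2\varphi_{0*}>0 .
\]
\end{theorem}

\begin{remark}\label{left-out}
The profiles that satisfy {\bf (A)} but are not covered by Theorem \ref{main} lie in two regions. In the first, $F>7/5$ and $H_L<7H_R$. In the second, $F<1/7$, $H_L>60H_R$ and $M_*^2>1/2$. The computations of \cite{YZ2} indicate stability for all $F<2$, but in these regions we only show that any instability must be oscillatory. We do not address nonlinear stability.
\end{remark}

\begin{remark}
By \cite{YZ2}, the spectrum for a channel with side walls is obtained by restricting $\eta$ to a lattice. Our results therefore apply to channels of every width.
\end{remark}

\section{Estimates Along the Profile}\label{profile}

On $I$ we introduce the dimensionless functions
\begin{gather*}
\rho=\frac H{H_R},\quad \ell=\frac W{W_*}=\frac r\rho,\quad b=\frac UW,\quad \kappa=\frac{W^2}{c^2},\quad \mu=\frac{a^2}{c^2}=1+\kappa,\\
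w=\frac{W'}k,\quad j=\frac{Wk'}{k^2},\quad \gamma=2+\kappa(2-b)=\mu(2-M^2b).
\end{gather*}
As $x$ increases, $b$ decreases while $\kappa$ and $\ell\le1$ increase. Let $\epsilon=\rho F/M_R$ and $\Gamma=1+\epsilon(1-\epsilon)/b$. From \eqref{ode} we find
\begin{gather}
b=\rho-1+\epsilon,\qquad M^2=\frac{M_R^2}{\rho^3}=M_*^2\ell^3,\qquad \frac H{U^2}=\frac{\rho\epsilon^2}{b^2},\notag\\
w=\kappa b\Big(1-\frac H{U^2}\Big)=\kappa(\rho-1)\Gamma,\qquad j=\Big(1-\frac1b\Big)w,\label{wj}\\
W'+W\beta=k(2-\gamma).\label{gamma}
\end{gather}
In both the smooth and the discontinuous case,
\begin{equation}\label{MR}
M_R^2\le\frac{r(r+1)}2\le\frac{\rho(\rho+1)}2\le\Big(\frac{3\rho+1}4\Big)^2 .
\end{equation}

\begin{lemma}\label{general}
Under {\bf (A)}: (i) $\inf\gamma>0$; (ii) $w\le4/3$, and $w>1$ implies $\kappa>4$; (iii) $-\kappa\le j\le\min(w,\ell/2)$.
\end{lemma}

\begin{proof}
For (i), by \eqref{MR},
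\[
M^2b=\frac{M_R^2(\rho-1)}{\rho^3}+\frac{FM_R}{\rho^2}\le\frac{\rho^2-1}{2\rho^2}+\frac{F(3\rho+1)}{4\rho^2}<\frac12+\frac3{2\rho}\le2,
\]
and $\rho$ ranges in a compact interval.

Next, \eqref{MR} gives
\[
\frac\kappa\ell\le\frac{\rho(r+1)}{2\rho^3-r(r+1)}\le\frac{\rho+1}{(\rho-1)(2\rho+1)},
\]
so that
\begin{equation}\label{wbound}
w\le\ell\,\frac{\rho+1}{2\rho+1}\,\Gamma .
\end{equation}
We always have $\Gamma\le2$. If $\rho\ge9/8$, then $\Gamma\le3/2$, since $2\epsilon(1-\epsilon)\le\frac18+\epsilon$. Thus $w\le4/3$, and $w>1$ forces $\rho<9/8$, in which case $w<\kappa/4$. This is (ii).

The bounds $-\kappa\le j\le w$ are clear from \eqref{wj}. For $j\le\ell/2$ we may take $b\ge1$. If $\epsilon\le1$, then $b\le\rho$ and $\Gamma\le1+1/(4b)$. If $\epsilon>1$, then $\Gamma\le1$, and $H\le U^2$ gives $\epsilon\le\sqrt\rho+1$, so $b\le2\rho$. Either way, $(1-1/b)\Gamma\le1-1/(2\rho)$, and \eqref{wbound} gives $j\le\ell/2$.
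\end{proof}

\begin{lemma}\label{weak}
If {\bf (A)} holds and $F\le7/5$, then $\gamma-1-\kappa/(2\ell^2)>1/12$.
\end{lemma}

\begin{proof}
With $B=M_*^2(1+b_*)$, the left side equals $\mu[1-B\ell^2+M_*^2(2\ell^3-\ell/2)]$. We claim that $B\le0.9+1.5M_*^2$. In the smooth case,
\[
B=M_*^2+FM_*\le0.7+1.7M_*^2,
\]
which suffices. In the discontinuous case, $2M_*^2=r^{-1}+r^{-2}$, so $3/r\le1+2M_*^2$, and the claim follows from
\[
B=\frac{1+r^{-1}}2+\frac{FM_*}{\sqrt r}\le0.5+\frac{1.2}r+0.7M_*^2 .
\]
Since $\mu^{-1}=1-M_*^2\ell^3$, it remains to see that
\[
55-54\ell^2+M_*^2(125\ell^3-90\ell^2-30\ell)>0 .
\]
This expression is affine in $M_*^2\in[0,1]$, and is positive at $M_*^2=0$. At $M_*^2=1$ it equals $(\ell-0.86)^2(125\ell+71)+2.4884-0.33\ell>0$.
\end{proof}

\begin{lemma}\label{strong}
Under {\bf (A)} and {\bf (S)}, we have $b\ge1$, $M^2\le3/8$, $w<0.71$ and $\gamma\ge4/3$. Moreover, $k$ and $w/W$ are nondecreasing.
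\end{lemma}

\begin{proof}
Since $\rho\ge r\ge2$, we have $b\ge1$, so $k'\ge0$. Also, $M^2\le(r+1)/(2r^2)\le3/8$. Next, $\Gamma\le4-2\sqrt2$, because $\epsilon(1-\epsilon)/(1+\epsilon)\le3-2\sqrt2$. Then \eqref{wbound} gives $w<0.71$.

The inequality $\gamma\ge4/3$ is equivalent to
\[
M_R^2(\rho-\tfrac73)+FM_R\rho\le\tfrac23\rho^3 .
\]
We replace $F$ by its upper bound $F_0\in\{9/5,2\}$. The left side then increases with $M_R\in[0,\rho]$, so by \eqref{MR} it suffices that
\[
2\rho^2+(8-9F_0)\rho+14-3F_0\ge0 .
\]
For $F_0=9/5$ the discriminant is negative. For $F_0=2$ the polynomial is $2(\rho-1)(\rho-4)$, and $\rho\ge4$.

Last, $w/W=\mu(k-1/U)/g$, where $\mu$ increases, $k-1/U>0$, and
\[
(k-1/U)'=\frac{W'}H\Big(b-1-\frac H{U^2}\Big).
\]
This is nonnegative if $b\ge2$. If $b\le2$, then $\epsilon\le b-1\le1$, so $\rho\epsilon=b-(b-\epsilon)(1-\epsilon)\le b^2$. Hence $H/U^2\le\epsilon\le b-1$.
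\end{proof}

We think of $1/\varphi_0$ as an averaged friction coefficient, and set $\sigma_0=1/(k\varphi_0)$.

\begin{lemma}\label{sigma}
Under {\bf (A)},
\[
\sigma_0^{-1}-1\le\frac\ell2,\qquad \sigma_0\le\mu,\qquad \sigma_0\le\frac{(1+b)^2}{4b},
\]
and $\sigma_0\le1$ wherever $b\ge1$. If {\bf (S)} also holds, then $\sigma_0^{-1}-1\le w\le w_*\ell$.
\end{lemma}

\begin{proof}
The function $f=\sigma_0^{-1}-1$ vanishes at $-\infty$ and satisfies
\[
Wf'+k(1-j)f=kj,\qquad 1-j\ge\tfrac12 .
\]
On the left half-line where $b\ge1$, we have $j\ge0$, so $f\ge0$.

Suppose that $j\le\bar f$ on $(-\infty,x_0]$, where $\bar f$ is a positive constant multiple of $W$. Then
\[
W\bar f'+k(1-j)\bar f=k(1+w-j)\bar f\ge kj,
\]
so $f(x_0)\le\bar f(x_0)$. We apply this with $\bar f=\ell/2$ and, under {\bf (S)}, with $\bar f=w(x_0)W/W(x_0)$.

Next, $W\sigma_0'=k\sigma_0(1-j-\sigma_0)\le k\sigma_0(\mu-\sigma_0)$, while $\mu'>0$ and $\sigma_0<\mu$ at $-\infty$. Thus $\sigma_0\le\mu$. Finally, $1/\varphi_0\le\sup k\le s^2/(4q)=k(1+b)^2/(4b)$.
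\end{proof}

\section{The Adjoint System and the Evans Function}\label{evans}

Throughout this section we assume only {\bf (A)}.

\begin{lemma}\label{ends}
Let $\re\lambda\ge0$ and $(\lambda,\eta)\ne(0,0)$. With its coefficients frozen at an endstate, \eqref{evp} has no purely imaginary exponent. If $W<a$ there, exactly one exponent has negative real part. If $W>a$, none does.
\end{lemma}

\begin{proof}
At an endstate $U=Fa$. For a solution proportional to $e^{i\xi x}$, set $\zeta=\lambda+k-iW\xi=\zeta_1+i\zeta_2$, so that $\zeta_1\ge k$. Eliminating $u$ and $V$ gives
\[
\zeta^2-k^2+a^2\xi^2+ikFa\xi+a^2\eta^2(1+k/\zeta)=0 .
\]
After multiplication by $\bar\zeta/k$, the real part of the left side is at least
\[
(\zeta_1^2-k^2)+(\zeta_2^2+Fa\xi\zeta_2+a^2\xi^2)+2a^2\eta^2\zeta_1^2/|\zeta|^2 .
\]
As $F<2$, this forces $\xi=\eta=\lambda=0$. The count now follows by connectedness, since for large real $\lambda$ the exponents are asymptotic to $\lambda/W$ and $\lambda/(W\pm a)$.
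\end{proof}

For a solution $\mathbf z$ of \eqref{evp} and a vector function $\mathbf y=(n,p,\varphi)$, we define
\[
\mathcal P[\mathbf y,\mathbf z]=pm+nH(gh-Wu)+q\varphi V=pm+n(c^2h-Wm)+q\varphi V .
\]
Differentiating and using \eqref{ode}, we see that $\mathcal P$ is constant for every $\mathbf z$ exactly when
\begin{align}
(p-Wn)'&=(\lambda+2k-2W')n,\label{a1}\\
c^2(n'+\beta n)&=\lambda(p+Wn)+\eta^2a^2\varphi,\label{a2}\\
W\varphi'&=p-(\lambda+k)\varphi.\label{a3}
\end{align}
By \eqref{gamma}, equation \eqref{a1} can be replaced by
\begin{equation}\label{a4}
p'=\frac{\lambda W}{c^2}p+(\mu\lambda+k\gamma)n+\mu\eta^2W\varphi .
\end{equation}

For $\re\lambda\ge0$, each limiting matrix of this system at an infinite end of $I$ has a simple eigenvalue of strictly largest real part. This follows from Lemma \ref{ends} away from the origin. At the origin, the eigenvalues are $0$, $-\beta$ and $-k/W$. The standard construction \cite{AGJ,Co} therefore gives a solution $\mathbf y^-$ that is asymptotic at $-\infty$ to the corresponding exponential solution, and is locally analytic in $(\lambda,\eta^2)$. In the smooth case, let $\mathbf z^+$ be the analogous solution of \eqref{evp} with fastest decay at $+\infty$. In the discontinuous case, let $\mathbf z^+$ be the solution with data \eqref{rh} and $\Xi=-1$. The Evans function is
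\[
D(\lambda,\eta)=\mathcal P[\mathbf y^-,\mathbf z^+],
\]
defined locally up to a nonvanishing analytic factor.

Let $\re\lambda\ge0$ and $(\lambda,\eta)\ne(0,0)$. Then $\mathbf y^-$ decays at $-\infty$, and it annihilates exactly those solutions of \eqref{evp} that are bounded there. Hence $(\lambda,\eta)$ is a mode if and only if $D=0$. In the smooth case, this means that $\mathbf y^-$ also decays at $+\infty$. In the discontinuous case, it means that $\mathbf y^-$ satisfies
\begin{equation}\label{bc}
\lambda p+\Big(\lambda W+\frac S{[H]}\Big)n+r\eta^2W^2\varphi=0\qquad\text{at }x=0 .
\end{equation}

\begin{lemma}\label{origin}
With a suitable normalization,
\[
D=-(H_L-H_R)(\lambda+d_\perp\eta^2)+O(|\lambda|^2+\eta^4).
\]
\end{lemma}

\begin{proof}
At the origin we can take $\mathbf y^-=(0,1,\varphi_0)$ and $(h,u,V)=(H',U',0)$, so that $m=0$ and $c^2h=-S$. To first order in $(\lambda,\eta^2)$, \eqref{a2} gives
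\[
Sn=\int_{-\infty}^x(\lambda+\eta^2a^2\varphi_0)|H'|\,dx .
\]
To the same order, $D=-Sn+m+q\varphi_0V$, and we evaluate this at the right end of $I$. In the smooth case the last two terms tend to zero. In the discontinuous case they equal $-[H](\lambda+r\eta^2W_*^2\varphi_{0*})$.
\end{proof}

\begin{lemma}\label{positive}
If $\lambda\ge0$ is real and $\eta\ne0$, then $D\ne0$.
\end{lemma}

\begin{proof}
Since $\gamma>0$, the coefficient matrix of \eqref{a2}--\eqref{a4} is irreducible with nonnegative off-diagonal entries. By the Perron--Frobenius theorem, we can take $\mathbf y^-$ to have positive components near $-\infty$, and they remain positive on $I$. This rules out \eqref{bc}. In the smooth case, let $\mathbf e$ be the positive left Perron vector at $+\infty$, whose eigenvalue $z$ is positive. Then $(\mathbf e\cdot\mathbf y^-)'\ge(z-o(1))\,\mathbf e\cdot\mathbf y^-$, so $\mathbf y^-$ does not decay.
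\end{proof}

The next lemma is the result of \cite{SYZ}, which we recover in the present variables.

\begin{lemma}\label{oned}
If $\re\lambda\ge0$ and $\lambda\ne0$, then $D(\lambda,0)\ne0$.
\end{lemma}

\begin{proof}
For $\eta=0$, the pair $(n,p)$ solves a closed system. With $E=S\exp(-2\re\lambda\int_0^xW/c^2)$, we have
\[
(E\ip pn)'=E\big[(\mu\re\lambda+k\gamma)|n|^2+c^{-2}\re\lambda\,|p|^2\big],
\]
and $n\not\equiv0$. The two limiting exponents of this system have sum $2\lambda W/c^2-\beta$, and their real parts have opposite signs. Hence $E\ip pn\to0$ at $-\infty$. In the smooth case the same holds at $+\infty$ if $D=0$, which is impossible. In the discontinuous case $\ip pn>0$ at $x=0$, whereas \eqref{bc} gives
\[
\ip pn=-\Big(W+\frac S{[H]}\re\lambda^{-1}\Big)|n|^2\le0 .\qedhere
\]
\end{proof}

The proof of our last preliminary lemma is given in the appendix.

\begin{lemma}\label{high}
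For each $\eta_0$, we have $D\ne0$ whenever $|\eta|\le\eta_0$, $\re\lambda\ge0$ and $|\lambda|$ is sufficiently large.
\end{lemma}

\section{Monotonicity}\label{monotonicity}

We now take $\lambda=i\tau$, with $\tau>0$ and $\eta>0$. Let $(n,p,\varphi)$ solve \eqref{a1}--\eqref{a3}, and set
\[
\alpha=\frac{\eta W}\tau,\qquad X=\frac1{\alpha_*^2},\qquad \psi=i\eta\varphi,\qquad \LL Q=\frac{(SQ)'}{kS}.
\]
We will use two choices of auxiliary functions $\sigma$, $\varsigma$ and $\delta$:
\begin{align*}
\text{(L)}&\qquad \sigma=\sigma_0,&& \varsigma=1,&& \delta=(1-\sigma_0)/\alpha;\\
\text{(H)}&\qquad \sigma=1,&& \varsigma=1/k,&& \delta=ijk/(\eta W).
\end{align*}
For either choice, we set $d=1-\sigma$ and $e=w-d$, and define the modified vorticity $\omega$ by
\begin{equation}\label{omega}
p=Wn+W\omega+(\lambda+k\sigma)\varphi .
\end{equation}
The variables $(n,\psi,\omega)$ determine the solution. Our three forms are a wave energy flux, a virial, and a vorticity flux:
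\[
Q_1=\ip p{n-\alpha\psi},\qquad Q_2=k\sigma\ip n\varphi,\qquad Q_3=-\tfrac12W|\omega|^2 .
\]

\begin{lemma}\label{identities}
For either choice,
\begin{align*}
\LL Q_1&=\gamma|n|^2+(\gamma-1)|\psi|^2+\alpha\ip{(\gamma-1)\omega-n}\psi,\\
\LL(\varsigma Q_2)&=\varsigma\sigma\Big[|n|^2+\ip n\omega+\Big(\mu-\frac\kappa{\alpha^2}\Big)|\psi|^2-\frac\kappa\alpha\ip{2n+\omega}\psi\Big],\\
\LL Q_3&=\Big(\frac\gamma2+e\Big)|\omega|^2-(\sigma-2e)\ip n\omega-\ip\omega{\delta\psi}.
\end{align*}
\end{lemma}

\begin{proof}
From \eqref{a2}--\eqref{a4} and \eqref{gamma},
\begin{align*}
k\LL\ip pn&=k\gamma|n|^2+\mu\eta^2\ip{p+Wn}\varphi,\\
k\LL\big(W\ip p{\lambda\varphi}\big)&=k\ip{(1-\gamma)p+\gamma Wn}{\lambda\varphi}+\mu\tau^2\ip{p+Wn}\varphi .
\end{align*}
We subtract $\eta^2/\tau^2$ times the second relation from the first. Inserting \eqref{omega} and using $\ip\varphi{\lambda\varphi}=0$ gives the first identity.

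By \eqref{a3} and \eqref{omega}, $\varphi'=n+\omega-kd\varphi/W$. For both choices, $W(\varsigma k\sigma)'=kd\,\varsigma k\sigma$. The terms containing $d$ thus cancel in $\LL(\varsigma Q_2)$, and the second identity follows from \eqref{a2} and \eqref{omega}.

Differentiating \eqref{omega} and using \eqref{a1}, we obtain
\[
W\omega'=k(\sigma-2e)n-(\lambda+k\sigma+W')\omega-\frac{W(k\sigma)'-kd(\lambda+k\sigma)}W\,\varphi .
\]
For both choices the last term, with its sign, equals $k\delta\psi$. Together with \eqref{gamma}, this gives the third identity.
\end{proof}

\begin{remark}
At the left endstate, the condition $\gamma\ge1$ suggested by $\LL Q_1$ reads $F\le\nu(\nu+1)/\sqrt{\nu^2+\nu-1}$. This is exactly the two-dimensional convective stability boundary found in \cite{YZ2}.
\end{remark}

\subsection{Smooth Profiles and Weak Jumps}

\begin{proposition}\label{propW}
Let {\bf (A)} and {\bf (W)} hold, and use the choice (L). Then $\LL Q$ is positive definite at every point of $I$, where
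\[
Q=Q_1+\frac1{2X}(Q_2+Q_3).
\]
\end{proposition}

\begin{proof}
Let $\vartheta=1/(2\ell^2)\ge1/2$ and $G=\gamma-1-\vartheta\sigma\kappa$. Since $1/(2X)=\vartheta\alpha^2$, Lemma \ref{identities} gives
\begin{align*}
\LL Q={}&\Big[\gamma|n|^2-(1+2\vartheta\sigma\kappa)\ip n{\alpha\psi}+\vartheta\sigma\mu|\alpha\psi|^2\Big]\\
&+\Big[G|\psi|^2+(G-\vartheta d)\ip{\alpha\omega}\psi+\tfrac12\vartheta\gamma|\alpha\omega|^2\Big]\\
&+\vartheta\alpha^2\Big[\sigma|n|^2+2e\ip n\omega+e|\omega|^2\Big].
\end{align*}
We have $\sigma\ge2/3$ by Lemma \ref{sigma}, and we will see below that $G>0$. Then $1+\vartheta\sigma\kappa<\gamma$ and $1<4\gamma\vartheta\sigma$, so $(1+2\vartheta\sigma\kappa)^2<4\gamma\vartheta\sigma\mu$. The first bracket is therefore positive definite in $(n,\psi)$.

Since $\sigma-e=1-w$, the third bracket is at least $-\frac12\Delta|\omega|^2$, where $\Delta=2e(w-1)/\sigma$. It remains to show that $(G-\vartheta d)^2<2G\vartheta(\gamma-\Delta)$. As $1/\vartheta\le2$, it suffices to prove
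\begin{equation}\label{key}
G>0,\qquad \vartheta d^2<2GT,\qquad\text{where }T=1+\vartheta\sigma\kappa+d-\Delta .
\end{equation}
If $w>1$, then Lemma \ref{general} gives $\kappa>4$ and $\Delta=2(w-1)(1+(w-1)/\sigma)\le1$, so that $T>1$.

{\it The case $d\ge0$.} Here $G>1/12$ by Lemma \ref{weak}. By Lemma \ref{sigma}, $d\le1/3$ and $\vartheta d^2\le(1-d)^2/8$. This proves \eqref{key} if $w>1$. If $w\le1$, then $\Delta\le2d/(1-d)$, so $T\ge(1-2d-d^2)/(1-d)$. Now \eqref{key} follows from
\[
4(1-2d-d^2)-3(1-d)^3=(1-3d)(1+4d-d^2)\ge0 .
\]

{\it The case $d<0$.} By Lemma \ref{sigma}, $b<1$ and $\kappa\ge\sigma-1$. If $w\le1$, then $\Delta\le0$, and so
\[
T\ge1+\tfrac12(\sigma-1)(\sigma-2)\ge\tfrac78 .
\]
Thus $T\ge7/8$ for all $w$. We claim that $G\ge\mu/2$ and $\vartheta|d|\le7/8$. This gives \eqref{key}, since then
\[
\vartheta d^2\le\tfrac78(\sigma-1)<\tfrac78\mu\le2GT .
\]
To prove the claim, we write
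\[
G=\mu\Big[1-M_*^2\ell\Big(\frac\sigma2-(1-b)\ell^2\Big)\Big].
\]
If $M_*^2\le1/2$, then $\sigma\le\mu\le2$, so $G\ge\mu/2$ and $\vartheta|d|\le\vartheta\kappa=\mu M_*^2\ell/2\le1/2$. Otherwise $b\ge b_*\ge1/7$. We have $\ell\ge1/(1+b)$ and $\sigma-1\le(1-b)^2/(4b)$. Hence
\[
\frac\sigma2-(1-b)\ell^2\le\frac12+\frac{(1-b)^2}{8b}-\frac{1-b}{(1+b)^2}\le\frac12,
\]
because $(1-b)(1+b)^2\le1+b\le8b$. Also, $\vartheta|d|\le(1-b^2)^2/(8b)\le7/8$.
\end{proof}

\subsection{Strong Jumps}

Under {\bf (S)}, we use the choice (L) if $\tau\le k_*$ and the choice (H) if $\tau>k_*$. We set
\[
J=\min\{\tfrac12,w_*\},\qquad \delta_*=\frac{J\min\{\tau,k_*\}}{\eta W_*},\qquad Z=\kappa_*X .
\]
By Lemmas \ref{general}, \ref{strong} and \ref{sigma}, both $j$ and $d/\sigma$ lie in $[0,J\ell]$, and
\begin{equation}\label{facts}
\tfrac23\le\sigma\le1,\qquad 0\le e\le\sigma,\qquad |\delta|\le\sigma\delta_*,\qquad \delta_*^2\le X/4 .
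\end{equation}

\begin{proposition}\label{propS}
Let {\bf (A)} and {\bf (S)} hold.

(i) If $41Z+24\delta_*^2<32$, then $\LL(\varsigma(Q_2+Q_3))$ is positive definite on $I$.

(ii) If $X\ge1$ and $C=\min\{1,1/(4\delta_*^2)\}$, then $\LL(Q_1+CQ_3)$ is positive definite on $I$.
\end{proposition}

\begin{proof}
For (i), we have $\varsigma'\le0$ and $Q_3\le0$, so $\LL(\varsigma Q_3)\ge\varsigma\LL Q_3$. Let $\xi=\kappa/\alpha$, $\tilde n=n-\xi\psi$, and $z=\kappa/\alpha^2=\tau^2/(\eta c)^2\le Z$. By Lemma \ref{identities},
\begin{align*}
\varsigma^{-1}\LL(\varsigma(Q_2+Q_3))\ge{}&\big[\sigma|\tilde n|^2+2e\ip{\tilde n}\omega+e|\omega|^2\big]+\frac\gamma2|\omega|^2\\
&+\sigma\mu(1-z)|\psi|^2+\ip\omega{((2e-\sigma)\xi-\delta)\psi}.
\end{align*}
By \eqref{facts}, the bracket is nonnegative and $|(2e-\sigma)\xi-\delta|\le\sigma(\xi+\delta_*)$. Moreover,
\[
\frac{(\xi+\delta_*)^2}\mu\le2M^2z+2\delta_*^2\le\frac34Z+2\delta_*^2<\frac83(1-Z)\le2\gamma(1-z).
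\]
The terms outside the bracket are therefore positive definite in $(\omega,\psi)$. Since $\sigma>0$, this proves (i).

For (ii), we note that $\alpha^2\le1/X\le C\le1$ and $C|\delta|^2\le1/4$. Let
\[
\chi=\sigma-2e=1-2w+d\in[-0.42,\,1-d],\qquad A=\gamma-1-\frac{C\chi}{2\gamma}.
\]
Minimizing $\LL(Q_1+CQ_3)$ over $n$ leaves
\[
\Big(\gamma-1-\frac{\alpha^2}{4\gamma}\Big)|\psi|^2+C\Big(\frac\gamma2+e-\frac{C\chi^2}{4\gamma}\Big)|\omega|^2+\ip\omega{(\alpha A-C\delta)\psi},
\]
and the first coefficient is positive. For the choice (H), $\delta$ is imaginary. For the choice (L), $\alpha\delta=d\ge0$, and $A<0$ is possible only if $\chi>8/9$, in which case $d\le1/9$ and $A\ge-1/24$. For both choices, then,
\[
C^{-1}|\alpha A-C\delta|^2\le C^{-1}\alpha^2A^2+\tfrac14+\tfrac1{108}=C^{-1}\alpha^2A^2+\tfrac7{27}.
\]
By the discriminant test, it suffices to show that $\Lambda>7/27$, where
\[
\Lambda=\Big(\frac\gamma2+e\Big)\Big(4(\gamma-1)-\frac{\alpha^2}\gamma\Big)-\frac{\gamma-1}\gamma(C\chi^2-\alpha^2\chi)-\frac{\alpha^2}C(\gamma-1)^2 .
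\]
This is affine in $\alpha^2\in[0,C]$. At $\alpha^2=0$ it is at least $(\gamma-1)(2\gamma-1/\gamma)>0.6$. At $\alpha^2=C$ it is at least
\[
\gamma^2-\frac32+e\Big(4(\gamma-1)-\frac1\gamma\Big)-\frac{\gamma-1}\gamma\max\{0,\chi^2-\chi\}.
\]
The last two terms have a nonnegative sum. This is clear if $\chi\ge0$. If $\chi<0$, then $e>1-w>0.29$ and $\chi^2-\chi<0.6$, and the claim follows from $\gamma\ge4/3$. Thus $\Lambda\ge16/9-3/2=5/18>7/27$.
\end{proof}

\section{Proofs of the Main Theorems}\label{proofs}

\subsection{The Forms at the Discontinuity}

In this subsection, all quantities are evaluated at $x=0$, and $(n,p,\varphi)$ is any vector satisfying \eqref{bc} with $\lambda=i\tau$. Those with $\varphi\ne0$ are dense, and we normalize them by $\eta W\varphi=1$. We write
\begin{gather*}
R=r-1,\qquad \Sigma=\frac S{\eta W^2[H]}>0,\qquad K=\frac{k\sigma}{\eta W}>0,\qquad N=\Sigma^2+4X,\\
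Wn=n_1+in_2,\qquad W\omega=\omega_1+i\sqrt X\,\omega_2 ,
\end{gather*}
with $n_1,n_2,\omega_1,\omega_2$ real. In view of \eqref{omega}, condition \eqref{bc} becomes
\begin{equation}\label{bc2}
(\Sigma+2i\sqrt X)(n_1+in_2)=X(1+\omega_2)-r-i\sqrt X(K+\omega_1).
\end{equation}
Using \eqref{bc} to eliminate $p$ from $Q_1$, we find
\begin{equation}\label{Q1n}
-XWQ_1=X(n_1^2+n_2^2)+\Sigma n_1-(r+1)\sqrt X\,n_2+r .
\end{equation}
Using \eqref{bc2} to eliminate $n$, we then obtain
\begin{align}
-NWQ_1&=(X+1+X\omega_2)^2-R^2+X(K+\omega_1)^2\notag\\
&\qquad+\Sigma^2(1+\omega_2)+R\Sigma(K+\omega_1),\notag\\
-NWQ_2&=-NKn_1=K\Sigma(r-X-X\omega_2)+2XK(K+\omega_1),\label{Q2b}\\
-NWQ_3&=\tfrac12(\Sigma^2+4X)(\omega_1^2+X\omega_2^2).\notag
\end{align}
For any $C>0$,
\[
(X+1+X\omega_2)^2+2CX^2\omega_2^2\ge\frac{2C(X+1)^2}{1+2C},\qquad R\Sigma\omega_1+\frac C2\Sigma^2\omega_1^2\ge-\frac{R^2}{2C}.
\]
Consequently,
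\begin{equation}\label{Q13}
\begin{aligned}
-NW(Q_1+CQ_3)\ge{}&\frac{2C(X+1)^2}{1+2C}-\frac{1+2C}{2C}R^2+R\Sigma K\\
&+\Sigma^2\Big(1+\omega_2+\frac{CX}2\omega_2^2\Big)+2CX\omega_1^2 .
\end{aligned}
\end{equation}

\subsection{Exclusion of Imaginary Eigenvalues}

\begin{proposition}\label{imag}
Under the assumptions of Theorem \ref{main}, $D(i\tau,\eta)\ne0$ for all $\tau,\eta>0$.
\end{proposition}

\begin{proof}
Suppose that $D(i\tau,\eta)=0$. We evaluate the forms on $\mathbf y^-$, which decays at $-\infty$. If $\LL Q$ is positive definite on $I$, then $SQ$ increases strictly from the limit $0$. In the smooth case this is already a contradiction to Proposition \ref{propW}, because $\mathbf y^-$ decays at $+\infty$. In the discontinuous case it gives $Q(0)>0$.

{\it Assumption} {\bf (W)}. Let $Q$ be as in Proposition \ref{propW}. We take $C=1/(2X)$ in \eqref{Q13}. The first two terms on the right then sum to $(X+1)(1-R^2)\ge0$. Adding $C$ times \eqref{Q2b}, and writing $z=\Sigma(1+\omega_2/2)$, we get
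\[
-NWQ\ge z^2-Kz+K^2+K\omega_1+\omega_1^2\ge\tfrac12K^2 .
\]
By density, $Q(0)\le0$ for all vectors satisfying \eqref{bc}, which is a contradiction.

{\it Assumption} {\bf (S)}, {\it with $X\le1$.} Here $Z\le3/5$ and $\delta_*^2\le1/4$, so Proposition \ref{propS}(i) applies, and $Q_2+Q_3>0$ at $x=0$. However,
\[
-NW(Q_2+Q_3)\ge X\Big[2K^2+2K\omega_1+2\omega_1^2-K\Sigma\omega_2+\tfrac12\Sigma^2\omega_2^2\Big]\ge XK^2,
\]
and we have a contradiction as before.

{\it Assumption} {\bf (S)}, {\it with $X>1$.} By Proposition \ref{propS}(ii), $Q_1+CQ_3>0$ at $x=0$, and $CX\ge1$. Since $\kappa_*R=(r+1)/(2r+1)$, we have
\[
\Sigma=\frac{r(2r+1)}{r+1}\,\frac{W'}{\eta W}\ge2R\delta_*,\qquad K\ge\frac43\delta_* .
\]
With $t=(X+1)/R$, it follows from \eqref{Q13} that
\[
-\frac{NW}{R^2}(Q_1+CQ_3)\ge\frac{2C}{1+2C}\,t^2-1-\frac1{2C}+\frac{14}3\delta_*^2 .
\]
The right side must therefore be negative.

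We claim that this implies the hypothesis of Proposition \ref{propS}(i). For $t\le2$ we have $Z=\kappa_*(Rt-1)\le t/2$. If $\delta_*^2\le1/4$, then $C=1$, so $t<3/2$ and $\delta_*^2<\frac9{28}-\frac17t^2$. Hence
\[
41Z+24\delta_*^2<\tfrac{41}2t+\tfrac{54}7-\tfrac{24}7t^2\le30.75 .
\]
If $\delta_*^2>1/4$, then $t^2<(1+2\delta_*^2)(1-\frac83\delta_*^2)$. This gives $\delta_*^2<3/8$ and $t^2<1/2$, so that $41Z+24\delta_*^2<24$. The claim is proved.

We now know that both $Q_1>0$ and $Q_2+Q_3>0$ at $x=0$. The second inequality shows that $\varphi\ne0$ and $2Kn_1>\omega_1^2$. The imaginary part of \eqref{bc2} then gives
\[
-\frac{\Sigma n_2}{\sqrt X}=2n_1+K+\omega_1>\frac{\omega_1^2+K\omega_1+K^2}K>0 .
\]
Thus $n_1>0$ and $n_2<0$. By \eqref{Q1n}, $Q_1<0$, which is the desired contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{real}}

The first statement follows from Lemmas \ref{positive} and \ref{oned}. The second follows from Lemma \ref{origin} and the implicit function theorem. \hfill$\square$

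\subsection{Proof of Theorem \ref{main}}

The set of modes is invariant under $\eta\mapsto-\eta$ and $\lambda\mapsto\bar\lambda$, and the case $\eta=0$ is Lemma \ref{oned}. For $\eta>0$, there are no zeros of $D$ with $\re\lambda=0$, by Proposition \ref{imag} and Lemma \ref{positive}.

Let $\mathcal U$ be the set of $\eta>0$ for which $D(\cdot,\eta)$ has a zero with $\re\lambda>0$. By Lemma \ref{high}, $D(\cdot,\eta)$ is not identically zero, so $\mathcal U$ is open by Rouch\'e's theorem. By the same lemma, these zeros stay bounded for bounded $\eta$. As they cannot reach the imaginary axis, $\mathcal U$ is also closed in $(0,\infty)$.

If $\mathcal U=(0,\infty)$, then there are zeros $(\lambda_i,\eta_i)$ with $\re\lambda_i>0$ and $\eta_i\to0$. Lemmas \ref{high} and \ref{oned} give $\lambda_i\to0$. Theorem \ref{real} then gives $\lambda_i=-d_\perp\eta_i^2+O(\eta_i^4)$, a contradiction. Hence $\mathcal U$ is empty. \hfill$\square$

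\subsection{Proof of Theorem \ref{explicit}}

If $F\le7/5$ and $r\ge2$, then {\bf (S)} holds. For (i) and (ii), it therefore suffices to check that $b_*\ge1/7$. Since $U^2\ge H$, we have $b_*\ge F/M_*>F$, which gives (i). We also have $b_*\ge F/M_R=(\nu+1)/\nu^2$, and this exceeds $1/7$ for $\nu^2\le60$, which gives (ii). Item (iv) says precisely that $r\ge4$.

For (iii), we may assume $F>7/5$. If $\nu^2\ge7$, then $M_R>1.9F$. Thus $M_R>\sqrt3$ and $r>2$. If moreover $F>9/5$, then $M_R>\sqrt{10}$ and $r>4$. In either case {\bf (S)} holds. \hfill$\square$

\appendix
\section{Appendix}

\subsection{The Jump Conditions}

We linearize as in \cite{Er,Ma}. Three quantities are continuous across a shock of \eqref{sv}: the relative mass flux $\mathcal J$, the momentum flux $\mathcal J^2/h+gh^2/2$, and the tangential velocity. The perturbation of $\mathcal J=q$ is $H_R\lambda\Xi$ on the right and $H_*\lambda\Xi-m$ on the left. This gives the first condition in \eqref{rh}. The momentum flux gives
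\[
c^2(h+H'\Xi)=2qH_R\lambda\Xi\Big(\frac1{H_R}-\frac1{H_*}\Big)=2\lambda W[H]\,\Xi,
\]
which is the second condition, by \eqref{ode}. The tangential velocity gives $v=i\eta(\sqrt{H_R}-U_*)\Xi$. Since $U_*-\sqrt{H_R}=W_*[H]/H_R$, this is the third.

\subsection{Proof of Lemma \ref{high}}

In the variables $(y_1,y_2,y_3)=(p+an,\,p-an,\,\varphi)$, the adjoint system has coefficient matrix $\lambda A_1+A_0$, where
\[
A_1=\operatorname{diag}\Big(\frac1{a-W},\,-\frac1{a+W},\,-\frac1W\Big).
\]
Both matrices are bounded together with their derivatives, uniformly for $|\eta|\le\eta_0$. The diagonal entries of $A_0$ are
\[
d_{1,2}=\pm\frac{k\gamma}{2a}-\frac{W'}{4W}-\frac\beta2,\qquad d_3=-\frac kW .
\]
By \eqref{gamma} and Lemma \ref{general}, the differences
\[
d_1-d_2=\frac{k\gamma}a,\qquad d_1-d_3=\frac{k\gamma}{2a}+\frac{k\gamma}{2W}+\frac{W'}{4W}
\]
have a positive lower bound.

The entries of $A_1$ are uniformly separated. A change of variables $\mathrm{Id}+O(|\lambda|^{-1})$ therefore brings the coefficient matrix to the form
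\[
\lambda A_1+\operatorname{diag}(d_1,d_2,d_3)+O(|\lambda|^{-1}).
\]
Fix a small $\varepsilon>0$. For $\re\lambda\ge0$ and $|\lambda|$ large, the cone $|y_2|,|y_3|\le\varepsilon|y_1|$ in the new variables is forward invariant. Its interior contains the limiting direction of $\mathbf y^-$ at $-\infty$, so $\mathbf y^-$ stays in the cone.

In the discontinuous case, the left side of \eqref{bc} is then
\[
\lambda y_1\Big(\frac{1+M_*}2+O(\varepsilon)+O(|\lambda|^{-1})\Big)\ne0 .
\]
In the smooth case $d_1(+\infty)>0$, because $\beta(+\infty)<0$, and so $|y_1|$ grows at $+\infty$. In both cases $D\ne0$. \hfill$\square$

\end{document}
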